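\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[On multidegrees of wild automorphisms of $\C^3$]{On multidegrees of wild automorphisms of $\C^{3}$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial automorphism, wild automorphism, multidegree, peak reduction}
\subjclass[2020]{14R10}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of Kara\'s and Zygad\l o that infinitely many multidegrees of automorphisms of $\C^3$ are not multidegrees of tame automorphisms. The earlier proofs rest on the Shestakov--Umirbaev reduction theorem. Ours uses neither that theorem nor any consequence of it. Instead we attach a new height to coordinate systems and remove the highest points from a chain of elementary transformations.

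The same argument gives their criterion for multidegrees with two odd coprime entries, and the wildness of Nagata's automorphism.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial automorphism of $\C^3$ is \emph{tame} if it is a composition of linear automorphisms and triangular maps
\[
(x,y,z)\mapsto (x,\;y+a(x),\;z+b(x,y)),
\]
and \emph{wild} otherwise. The group of all automorphisms is denoted by $\Aut(\C^3)$, and its subgroup of tame ones by $\Tame(\C^3)$. The \emph{multidegree} of $F=(F_1,F_2,F_3)$ is $\mdeg F=(\deg F_1,\deg F_2,\deg F_3)$. We write $\N=\{0,1,2,\dots\}$.

Shestakov and Umirbaev \cite{SU1,SU2} proved that every non-affine tame automorphism of $\C^3$ has an elementary reduction or a reduction of one of four further types, and deduced that Nagata's automorphism is wild. This reduction theorem was reworked by Kuroda \cite{Ku2} and Lamy \cite{La}, and recently extended to characteristic at least $7$ in \cite{Ku4}. In each version its proof is a long induction with many cases. Kara\'s \cite{Ka} used it to exclude $(3,4,5)$ and some other triples from $\mdeg(\Tame(\C^3))$. Kara\'s and Zygad\l o \cite{KZ} then obtained the following result.

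\begin{theorem}\label{main}
Infinitely many triples belong to $\mdeg(\Aut(\C^3))$ but not to $\mdeg(\Tame(\C^3))$.
\end{theorem}

More families and more general criteria were found in \cite{KZ2,LD,Ku3}. Theorem \ref{main} implies that wild automorphisms exist, and every earlier proof known to us takes the reduction theorem as its input. The proof below starts from the definitions.

What is new is the way we measure a coordinate system $f,g,h$. The works above use the sum of the three degrees. We look first at the largest of the degrees of the forms
\[
f\,dg\wedge dh,\qquad g\,df\wedge dh,\qquad h\,df\wedge dg,
\]
and use the sum only to break ties. If the substitution $h\mapsto h+P(f,g)$ does not increase this height, then both partial derivatives of $P$ are bounded at once (Lemma \ref{move}). Hence no information about $2$-forms has to be carried through an induction, and it is enough to inspect a highest point of a chain of substitutions, as in Whitehead's peak reduction for free groups \cite{Wh}.

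The other ingredients have precedents, and we prove what we need of them. Lemma \ref{twomax} is the principle of two maxima of Shestakov and Umirbaev. The differentiation argument in Proposition \ref{alternative} is the one behind their degree inequality \cite{SU1}, in the form given in \cite{Ku1,Ve}. Vector-valued degrees are used in \cite{Ku2,La}, the squares of Lemma \ref{square}(b) appear in \cite{La}, and the configuration of Lemma \ref{trap} is the one that underlies reductions of types I--III (compare \cite{Ku2}). The examples in Section 3 are those of \cite{KZ}.

\section{Tame automorphisms of $\C^3$ and multidegrees with no small common multiples}

Theorem \ref{main} will be deduced from the following criterion. Its statement is known: it is contained in \cite[Theorem 1.3]{Ku3}, which is derived from the reduction theorem.

\begin{theorem}\label{criterion}
Let $d_1<d_2<d_3$ be positive integers such that $d_2\notin d_1\N$, $d_3\notin d_1\N+d_2\N$, and $\lcm(d_i,d_j)\ge d_1+d_2+d_3$ whenever $i\ne j$. Then $(d_1,d_2,d_3)\notin\mdeg(\Tame(\C^3))$.
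\end{theorem}

We first fix the notation. Order $\mathbb{Q}^3$ by the sum of the coordinates, breaking ties lexicographically. This order respects addition and well-orders $\N^3$. We write $\alpha\ll\beta$ if $\alpha$ has a smaller sum of coordinates than $\beta$.

For $f\in\C[x,y,z]$ let $|f|\in\N^3$ be the exponent of the leading term $\bar f$ of $f$, with $|0|=-\infty$. In this section ``degree'' means $|f|$; the coordinates of $|f|$ add up to $\deg f$. The degree of a polynomial differential form is defined in the same way, with $dx,dy,dz$ counted as $x,y,z$. Then $|f\omega|=|f|+|\omega|$ and $|\omega\wedge\eta|\le|\omega|+|\eta|$, and $|df|=|f|$ for nonconstant $f$. For algebraically independent $f,g$ put
\[
[f,g]=|df\wedge dg|,\qquad\text{so that}\qquad 0\ll[f,g]\le|f|+|g|.
\]
For $P\in\C[f,g]$ let $P_f,P_g$ be its partial derivatives with respect to $f,g$. Since $df\wedge dP=P_g\,df\wedge dg$, we have
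\begin{equation}\label{derivative}
|f|+|P|\ge|P_g|+[f,g].
\end{equation}
Let $v(P)$ be the largest degree of a monomial $f^ig^j$ occurring in $P$, and put
\[
\|P\|=\max(|fP_f|,|gP_g|).
\]
Both $|P|$ and $\|P\|$ are at most $v(P)$. If $\|P\|<|g|$, then $P\in\C[f]$, and in that case $|P|=\|P\|$ unless $P$ is constant.

A \emph{vertex} is an unordered triple $\{f,g,h\}$ generating the algebra $\C[x,y,z]$, where we do not distinguish a member $u$ from $\lambda u+\mu$ ($\lambda\in\C^*$, $\mu\in\C$). Two vertices are \emph{adjacent} if they share at least two members. They can then be written as $\{f,g,h\}$ and $\{f,g,h+P\}$ with $P\in\C[f,g]$. A \emph{path} is a finite sequence of vertices, each adjacent to the next. Linear and triangular automorphisms are compositions of automorphisms that change a single coordinate. So the components of a tame automorphism form a vertex that is joined to $\{x,y,z\}$ by a path.

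For a vertex $X=\{f,g,h\}$ put
\begin{align*}
\sigma(X)&=\max\bigl(|f|+[g,h],\ |g|+[f,h],\ |h|+[f,g]\bigr),\\
\delta(X)&=|f|+|g|+|h|.
\end{align*}
Clearly $\sigma(X)\le\delta(X)$. The \emph{height} of $X$ is the pair $H(X)=(\sigma(X),\delta(X))$. Heights are compared lexicographically, so they are well-ordered.

\begin{lemma}\label{twomax}
The maximum defining $\sigma(X)$ is attained at least twice. In particular, $\sigma(X)$ is the maximum of any two of the three terms.
\end{lemma}

\begin{proof}
We have $df\wedge dg\wedge dh=c\,dx\wedge dy\wedge dz$ with $c\in\C^*$, so each of the three terms is at least $|xyz|$. Contracting this identity with $E=x\partial_x+y\partial_y+z\partial_z$ shows that
\[
E(f)\,dg\wedge dh-E(g)\,df\wedge dh+E(h)\,df\wedge dg
\]
has degree $|xyz|$. The degrees of its summands are the three terms in question. If one of them exceeded both others, it would be the degree of the sum and would exceed $|xyz|$.
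\end{proof}

Denote by $\F(f,g)$ the set of all vertices of the form $\{f,g+\varphi(f),u\}$, where $\varphi$ is a polynomial in one variable and $u$ is arbitrary.

\begin{lemma}\label{square}
\textup{(a)} Replacing $g$ by $g+\varphi(f)$ in a vertex $\{f,g,h\}$ lowers, preserves or raises the height according as it lowers, preserves or raises $|g|$.

\textup{(b)} If $Y_1,Y_2\in\F(f,g)$ satisfy $H(Y_1)<t$ and $H(Y_2)\le t$, then some vertex of height less than $t$ is adjacent to both.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{twomax}, $\sigma=\max(|g|+[f,h],\,|h|+[f,g])$, and $[f,g]$ does not change. Thus $\sigma$ is a nondecreasing function of $|g|$, while $\delta$ is a strictly increasing one.

(b) Write $Y_i=\{f,g_i,h_i\}$ with $g_i\in g+\C[f]$, and apply (a). If $|g_2|\le|g_1|$, take $\{f,g_2,h_1\}$, which is not higher than $Y_1$. Otherwise take $\{f,g_1,h_2\}$, which is lower than $Y_2$.
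\end{proof}

\begin{lemma}\label{move}
Let $X=\{f,g,h\}$ and $X'=\{f,g,h+P\}$ be vertices, with $P\in\C[f,g]$. Each of $\sigma(X)$, $\sigma(X')$ and $\|P\|+[f,g]$ is at most the maximum of the other two.
\end{lemma}

\begin{proof}
By Lemma \ref{twomax}, $\sigma(X)$ is the larger of the degrees of $g\,df\wedge dh$ and $f\,dg\wedge dh$, and likewise for $X'$. On passing from $X$ to $X'$, these two forms change by $gP_g\,df\wedge dg$ and $-fP_f\,df\wedge dg$.
\end{proof}

\begin{proposition}\label{alternative}
In Lemma \ref{move}, assume that $H(X')\le H(X)$, $|f|<|g|$ and $|g|\notin\N|f|$. Then either $v(P)\le|h|$, or there is an integer $p\ge2$ with
\[
p|g|\in\N|f|\qquad\text{and}\qquad p|g|+[f,g]\le\sigma(X).
\]
\end{proposition}

\begin{proof}
Suppose that $v(P)>|h|$. If $|P|=v(P)$, then $|h+P|=v(P)\ge\|P\|$. This gives $\delta(X')>\delta(X)$ and $\sigma(X')\ge\|P\|+[f,g]$. By Lemma \ref{move} we get $\sigma(X')\ge\sigma(X)$, and so $H(X')>H(X)$, a contradiction.

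Hence $|P|<v(P)$. This means that $P^*(\bar f,\bar g)=0$, where $P^*(f,g)$ is the sum of the terms $cf^ig^j$ of $P$ having degree $v(P)$. There are then at least two such terms, so $p|g|=q|f|$ for some coprime positive integers $p,q$. Here $p\ge2$, because $|g|\notin\N|f|$. We can factor
\[
P^*(U,V)=c\,U^iV^j\prod_l\,(V^p-\lambda_lU^q).
\]
Let $m\ge1$ be the number of factors vanishing at $(\bar f,\bar g)$. Then $v(P)\ge mp|g|$, and $\bar g$ is a root of $P^*(\bar f,V)$ of multiplicity exactly $m$. So the top terms of $\partial_g^mP$ do not cancel, and
\[
|\partial_g^mP|=v(P)-m|g|\ge m(p-1)|g|.
\]
By \eqref{derivative}, applying $\partial_g$ raises the degree by less than $|g|$. Therefore
\[
|P_g|\ge m(p-1)|g|-(m-1)|g|\ge(p-1)|g|.
\]
Thus $p|g|\le\|P\|$, and $\|P\|+[f,g]\le\sigma(X)$ by Lemma \ref{move}.
\end{proof}

Call a vertex $X$ \emph{rigid} if none of its three degrees is an $\N$-linear combination of the other two, and no two of them have a nonzero common multiple $M\ll\delta(X)$. For example, $\{x,y,z\}$ is rigid.

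The next lemma deals with the only kind of highest point that we shall not be able to remove by looking at its two neighbours.

\begin{lemma}\label{trap}
Let $X=\{f,g,h\}$ be a vertex of height $t$ such that
\[
|f|,|h|<|g|,\qquad |g|,|h|\notin\N|f|,\qquad 2|g|\in\N|f|,\qquad 2|g|+[f,g]\le\sigma(X).
\]
Let $X=X_0,X_1,\dots,X_n$ be a path with all heights at most $t$ and with $X_n$ rigid. Then $X_i\in\F(f,g)$ for some $i\ge1$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma(X)$. Since $|h|+[f,g]<\sigma$, Lemma \ref{twomax} gives
\begin{equation}\label{brackets}
\sigma=|g|+[f,h]=|f|+[g,h],\qquad\text{whence}\qquad[f,h]\ge|g|+[f,g].
\end{equation}
Together with $[f,h]\le|f|+|h|$ and $2|g|\ge3|f|$, this yields
\begin{equation}\label{sizes}
\tfrac12|f|\le|g|-|f|<|h|.
\end{equation}
Let $S$ be the set of vertices of height at most $t$ having the form
\[
\{f+\beta h,\ \tilde g,\ h+\chi(f)\},\qquad \beta\in\C,\quad|\beta h|<|f|,\quad|\chi(f)|<|h|,
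\]
with $\tilde g$ arbitrary. Here $\beta=0$ if $|f|<|h|$, and $\chi$ is constant if $|h|<|f|$. Since $X\in S$, it suffices to prove for every $Y\in S$ that \emph{$Y$ is not rigid, and every vertex $Y'$ adjacent to $Y$ with $H(Y')\le t$ lies in $S\cup\F(f,g)$}.

By Lemma \ref{square}(a), replacing $h$ by $h+\chi(f)$ changes neither the hypotheses on $X$ nor $t$ nor $S$. So we may assume that $Y=\{\tilde f,\tilde g,h\}$ with $\tilde f=f+\beta h$.

\smallskip
\emph{Step 1: the form of $\tilde g$.} By Lemma \ref{square}(a), the vertex $\{f,\tilde g,h\}$ has the same height as $Y$. So $\tilde g=g+Q$ with $Q\in\C[f,h]$, and $\|Q\|\le\sigma-[f,h]=|g|$ by Lemma \ref{move}. If $Q_{fh}\ne0$, then \eqref{derivative} applied to $Q_f$ gives $|fQ_f|\ge[f,h]>|g|$, which is impossible. Hence
\[
\tilde g=g+\varphi(f)+\psi(h),\qquad|\varphi(f)|<|g|,\quad|\psi(h)|\le|g|,
\]
where the first inequality is strict because $|g|\notin\N|f|$. In the identity
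\[
d\tilde g\wedge dh=dg\wedge dh+\varphi'(f)\,df\wedge dh
\]
the last term has degree less than $|g|-|f|+[f,h]=[g,h]$. Thus
\begin{equation}\label{same}
[\tilde g,h]=[g,h]=\sigma-|f|,\qquad\text{and so}\qquad\sigma(Y)=\sigma.
\end{equation}

\smallskip
\emph{Step 2: the degrees of $Y$.} We have $2|g|\ll\sigma\le\delta(Y)$. Either $|\tilde g|=|g|$, or else $|\tilde g|<|g|=|\psi(h)|\in\N|h|$. In both cases $2|g|$ is a common multiple of two degrees of $Y$, so $Y$ is not rigid. Moreover
\begin{equation}\label{top}
|\tilde g|>|f|\qquad\text{and}\qquad|\tilde g|>|h|.
\end{equation}
This is clear in the first case. In the second, $|h|\le\frac12|g|$ and $|f|\le\frac23|g|$, so $|\tilde g|>2|g|-|f|-|h|\ge\frac56|g|$.

\smallskip
\emph{Step 3: the neighbours of $Y$.} If $Y'$ contains $\tilde f$ and $h$, then $Y'\in S$ by definition.

Let $Y'=\{\tilde f+R,\tilde g,h\}$ with $R\in\C[\tilde g,h]$. Lemma \ref{move} and \eqref{same} give $\|R\|\le|f|$. By \eqref{top} and \eqref{sizes}, we get $R\in\C[h]$ and $|R|\le|f|<2|h|$. So $R$ is affine in $h$, and constant unless $|h|<|f|$. Hence $Y'\in S$.

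Finally let $Y'=\{\tilde f,\tilde g,h+P\}$ with $P\in\C[\tilde f,\tilde g]$. If $\beta=0$ and $\psi$ is constant, then $Y'\in\F(f,g)$. Otherwise at least one of the last two terms of
\[
d\tilde f\wedge d\tilde g=df\wedge dg+\psi'(h)\,df\wedge dh-\beta\,d\tilde g\wedge dh
\]
is nonzero. The first term has degree less than $[f,h]$. When nonzero, the second has degree in $[f,h]+\N|h|$, and the third has degree $[f,h]+|g|-|f|$. These degrees are distinct by \eqref{sizes}, so $[\tilde f,\tilde g]\ge[f,h]$.

We claim that $\|P\|\le|h|$. If $|\tilde g|=|g|$, then $H(Y)=t$ and $2|\tilde g|+[\tilde f,\tilde g]>\sigma$, so the claim follows from Proposition \ref{alternative}. If $|\tilde g|<|g|$, then $|\tilde g|+[\tilde f,h]<\sigma$, so $|h|+[\tilde f,\tilde g]=\sigma$ by Lemma \ref{twomax}, and the claim follows from Lemma \ref{move}.

By \eqref{top} we now have $P\in\C[\tilde f]$, and $|P|<|h|$ because $|h|\notin\N|f|$. If $|h|<|f|$ then $P$ is constant, and otherwise $\tilde f=f$. In either case $Y'\in S$.
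\end{proof}

\begin{proposition}\label{rigid}
Two rigid vertices joined by a path have the same three degrees.
\end{proposition}

\begin{proof}
Suppose not. Among all paths joining rigid vertices with different sets of degrees, choose one whose greatest height $t$ is minimal and, subject to this, is attained as few times as possible. Call a vertex \emph{low} if its height is less than $t$.

Both ends of the path are low. Indeed, suppose that an end $\{f,g,h\}$ has height $t$, and let $\{f,g,h+P\}$ be its neighbour, where $|f|<|g|$. Rigidity excludes both the second alternative of Proposition \ref{alternative} and the equality $v(P)=|h|$. So $v(P)<|h|$, and the neighbour has the same degrees as the end. It is therefore rigid, and deleting the end contradicts the choice of the path.

Let $X$ be the first vertex of height $t$ on the path, with predecessor $X^-$ and successor $X^+$. We obtain a contradiction by replacing a stretch of the path that contains $X$ with low vertices. Lemma \ref{square}(a) is used without further mention.

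\smallskip
\emph{Case 1: two degrees of $X$ are equal.} After rescaling, $X=\{f,g,h\}$ with $\bar f=\bar g$. The vertices $Z=\{f,g-f,h\}$ and $Z'=\{g,g-f,h\}$ are low and adjacent. Each of $X^\pm$ shares two members with $X$. If these are $f,h$, it is adjacent to $Z$. If they are $g,h$, it is adjacent to $Z'$. If they are $f,g$, Lemma \ref{square}(b) joins it to $Z$ through a low vertex. So we can pass from $X^-$ to $X^+$ through low vertices.

\smallskip
\emph{Case 2: $X=\{f_1,f_2,g\}$ with $|f_1|<|f_2|<|g|$.} Put $\F=\F(f_1,f_2)$. Call $X'\in\{X^-,X^+\}$ \emph{good} if it lies in $\F$, or is the start of a path whose remaining vertices are low and which ends in $\F$. If both $X^\pm$ are good then, since $X^-$ is low, Lemma \ref{square}(b) lets us pass from $X^-$ to $X^+$ through low vertices.

So let $X'\in\{X^-,X^+\}$ not be good. It cannot contain both $f_1$ and $f_2$. Hence $X'=\{f,g,h+P\}$, where $\{f,h\}=\{f_1,f_2\}$ and $P\in\C[f,g]$. Each of the following conditions would make $X'$ good.
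\begin{itemize}
\item $v(P)\le|h|$. Then $P\in\C[f]$, and $P$ is constant if $h=f_1$. So $X'\in\F$.
\item $|g|\in\N|f|$. Choose $g_0=g-\lambda f^k$ with $|g_0|<|g|$, and use the path $X'$, $\{f,g_0,h+P\}$, $\{f,g_0,h\}$.
\item $|h|\in\N|f|$. Then $f=f_1$. Choose $h_0=h-\lambda f^k$ with $|h_0|<|h|$, and use the path $X'$, $\{f,g,h_0\}$.
\end{itemize}
Thus none of them holds, and we are in the second alternative of Proposition \ref{alternative}. There $p=2$, since $\sigma(X)\le\delta(X)<3|g|$. So $X$ satisfies the hypotheses of Lemma \ref{trap}.

Follow the path from $X$ in the direction opposite to $X'$. By that lemma we reach a further vertex $X''\in\F(f,g)$. We also have $X'\in\F(f,g)$. One of $X',X''$ precedes $X$ and is therefore low. By Lemma \ref{square}(b), the whole stretch between $X'$ and $X''$, which contains $X$, can be replaced with one low vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
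Let $F$ be an automorphism with $\mdeg F=(d_1,d_2,d_3)$. Taking sums of coordinates of the degrees, we see from the hypotheses that the components of $F$ form a rigid vertex. Its degrees differ from those of the rigid vertex $\{x,y,z\}$, since $d_3>1$. By Proposition \ref{rigid} no path joins the two, so $F$ is not tame.
\end{proof}

The criterion of \cite{KZ} is a special case, although we shall not need it.

\begin{corollary}
Let $3\le d_1<d_2\le d_3$, with $d_1,d_2$ odd and coprime. A tame automorphism of multidegree $(d_1,d_2,d_3)$ exists exactly when $d_3\in d_1\N+d_2\N$.
\end{corollary}

\begin{proof}
If $d_3=id_1+jd_2$ with $i,j\in\N$, take $(f,g,z+f^ig^j)$ with $f=x+z^{d_1}$ and $g=y+z^{d_2}$. Otherwise $d_3=id_1+jd_2$ with $0\le j<d_1$ and $i\le-1$, so $d_1+d_2+d_3\le d_1d_2$. For $k=1,2$ the odd number $d_k$ does not divide $d_3$, so $\lcm(d_k,d_3)\ge3d_3$. Thus Theorem \ref{criterion} applies.
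\end{proof}

\section{Proof of the main theorem}

Put $\Delta=y^2+xz$. As in \cite{KZ}, we consider Nagata's automorphism with its first and last components interchanged:
\[
G=(z,\ y-z\Delta,\ x+2y\Delta-z\Delta^2).
\]
We have $\Delta\circ G=(y-z\Delta)^2+z(x+2y\Delta-z\Delta^2)=\Delta$. So the algebra generated by the components of $G$ contains $z$, $\Delta$, $y$ and $x$ in turn, and $G$ is indeed an automorphism.

\begin{lemma}\label{iterates}
If $n\ge1$, then $\mdeg G^n=(4n-3,4n-1,4n+1)$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Suppose that $G^n=(f,g,h)$ has the stated multidegree. Since $\Delta\circ G^n=\Delta$,
\[
G^{n+1}=(h,\ g-h\Delta,\ f+2g\Delta-h\Delta^2),
\]
and this map has multidegree $(4n+1,4n+3,4n+5)$.
\end{proof}

\begin{theorem}\label{family}
If $n\ge2$, then no tame automorphism has the same multidegree as $G^n$. The automorphism $G$ itself is wild.
\end{theorem}

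\begin{proof}
Let $n\ge2$ and $d=4n-3\ge5$. The numbers $d,d+2,d+4$ are distinct and smaller than $2d$, so none is an $\N$-linear combination of the others. They are pairwise coprime, so the least common multiple of any two is at least $d(d+2)$, which exceeds their sum $3(d+2)$. The first assertion now follows from Theorem \ref{criterion}.

The components of $G$ have leading exponents $(0,0,1)$, $(1,0,2)$ and $(2,0,3)$. No two of these are proportional, and none is an $\N$-linear combination of the others. So the components form a rigid vertex, and $G$ is wild by Proposition \ref{rigid}.
\end{proof}

By Lemma \ref{iterates} and Theorem \ref{family}, each of the infinitely many triples
\[
(4n-3,\,4n-1,\,4n+1),\qquad n\ge2,
\]
is the multidegree of an automorphism of $\C^3$ and of no tame one. The proof of Theorem \ref{main} is complete.

\end{document}
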